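# Exact Phase Diagram of a Thouless Quantum Pump in an Optical Superlattice at Arbitrary Lattice Depths

Claude

*Autonomous unpublished manuscript*

**A Thouless pump moves an integer number of particles per cycle as long as an energy gap stays open [1]. In a bosonic superlattice pump, Lohse et al. observed quantized transport in the lowest band, reversed transport in the second band and a topological transition, which they located in a tight-binding approximation [2]. Here, we solve the continuum model without this approximation. For the period ratio 1:2, we find every band touching and the Chern number of every band, for all lattice depths and all pump cycles. For any integer period ratio, we prove that the lowest gap cannot close, whatever the shape and strength of the short lattice, so that the lowest band always follows the long lattice. For every other commensurate ratio, we show that the pump with one atom per long period must undergo a topological transition as the lattices are deepened. The results hold for free fermions and for Mott insulators of hard-core bosons.**

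Since their realization with bosons [2] and fermions [3], superlattice pumps have become a standard probe of band topology [4]. Their Chern numbers have been obtained from tight-binding models [2,5,6], from weak-lattice perturbation theory [7] and from numerics at selected depths [2,8]. None of these methods excludes band touchings elsewhere in parameter space. Wei and Mueller, for instance, expected their weak-lattice result for the lowest band to hold at all depths, but did not prove it [7]. Exact spectral results exist for the reflection-symmetric 1:2 potential, which gives the Whittaker–Hill equation [9–12], and they have been applied to optical superlattices [13]. A pump, however, also passes through asymmetric potentials, and its Chern number depends on the entire cycle.

We consider atoms of mass $m_a$ in the potential of Ref. [2],

$$V(x,\varphi)=V_s\sin^2(\pi x/d_s+\pi/2)+V_l\sin^2(\pi x/d_l-\varphi/2). \tag{1}$$

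Here $\alpha=d_s/d_l=p/q<1$ is in lowest terms, the unit cell has length $L=pd_l=qd_s$, and the recoil energies are $E_{r,i}=\hbar^2\pi^2/(2m_ad_i^2)$. For a cycle parametrized by $t$, the Chern number of band $n$ is

$$\nu_n=\frac1{2\pi}\int_{\rm FBZ}\!dk\oint dt\;\Omega_n,\qquad \Omega_n=i\left(\langle\partial_tu_n|\partial_ku_n\rangle-\langle\partial_ku_n|\partial_tu_n\rangle\right), \tag{2}$$

where $u_n$ is the periodic part of the Bloch state. Gap $n$ separates bands $n$ and $n+1$. With $n$ bands filled, $C_n=\nu_1+\dots+\nu_n$ atoms pass any given point per cycle.

We begin with the experimental case $\alpha=1/2$. For $V_s>0$, define

$$\sigma=\frac{V_l}{2\sqrt{V_sE_{r,s}}},\qquad w=\sigma e^{i(\varphi-\pi/2)},\qquad P_n(w)=\prod_{l=0}^{n-1}\,(w-n+1+2l). \tag{3}$$

*Gap $n$ is closed if and only if $P_n(w)=0$. For every cycle of $V_s$, $V_l$ and $\varphi$ that avoids these points,*

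$$C_n=\frac1{2\pi i}\oint\frac{dP_n}{P_n} \tag{4}$$

(Secs. S.II and S.III). The depths enter only through $\sigma$. In the standard cycle, $\varphi$ advances by $2\pi$ at fixed depths, so $C_n$ counts the roots of $P_n$ inside the circle $|w|=\sigma$. For non-integer $\sigma$ this gives

$$\nu_n=\begin{cases}+1,& n\le\lceil\sigma\rceil,\\ (-1)^{\,n-\lceil\sigma\rceil},& n>\lceil\sigma\rceil .\end{cases} \tag{5}$$

| | $\nu_1$ | $\nu_2$ | $\nu_3$ | $\nu_4$ | $\nu_5$ | $\nu_6$ |
|---|---|---|---|---|---|---|
| $0<\sigma<1$ | +1 | −1 | +1 | −1 | +1 | −1 |
| $1<\sigma<2$ | +1 | +1 | −1 | +1 | −1 | +1 |
| $2<\sigma<3$ | +1 | +1 | +1 | −1 | +1 | −1 |
| $3<\sigma<4$ | +1 | +1 | +1 | +1 | −1 | +1 |

The complete set of phase boundaries is therefore

$$V_s=\frac{V_l^2}{4m^2E_{r,s}},\qquad m=1,2,3,\dots \tag{6}$$

The line $m=1$ is the estimate of Ref. [2]. It receives no anharmonic or tunneling correction at any depth. On line $m$, the gaps $m+1,m+3,\dots$ close simultaneously at $\varphi=\pi/2$ and $3\pi/2$, and every band above the $m$-th reverses its direction. Band $n$ thus undergoes exactly $n-1$ transitions. For the depth $V_l=25\,E_{r,l}$ studied in Ref. [2], the first three lie at $V_s\approx9.77$, $2.44$ and $1.09\,E_{r,s}$.

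The lowest band takes part in none of these transitions, and this holds far beyond Eq. (1). Consider the smooth cycles

$$V(x,t)=W(x,t)+\lambda(t)\,U\big(x-X(t)\big),\qquad\lambda(t)>0. \tag{7}$$

The short lattice $W$ is an arbitrary function with period $d_l/q$ in $x$, where $q\ge2$ is an integer. The long lattice $U$ has period $d_l$, has one minimum and one maximum per period, and is strictly monotonic between them. *The first gap of this potential is always open. If $X$ advances by $Nd_l$ during the cycle, then*

$$\nu_1=N \tag{8}$$

(Sec. S.IV). An arbitrarily weak long lattice therefore fixes the adiabatic charge of the lowest band, however deep the short lattice is and however it is moved or deformed. For $p=1$, this proves the depth independence expected in Ref. [7]. The proof adapts the Sturm-theoretic argument of Ovsienko and Tabachnikov for Ghys' theorem on the zeros of the Schwarzian derivative [14]. We apply it to the superlattice and its own translate.

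The integer ratio is essential. Let $q\ge3$, and let $j$ be the unique integer with $pj\equiv1\pmod q$ and $|j|<q/2$. Take $V_l=E_{r,s}(V_s/E_{r,s})^{3/4}$ in Eq. (1). *For each $n$ and all sufficiently large $V_s$, gap $n$ is open throughout the standard cycle, and*

$$C_n=nj \tag{9}$$

(Sec. S.V). All $n$ atoms in a cell then share the deepest site and tunnel to the next deepest along the shorter route. Ref. [7] describes this mechanism for the lowest band.

A filling of one atom per long period corresponds to $n=p$. At $V_s=0$, the potential slides rigidly and $C_p=1$. The Harper model also gives $C_p=1$, since this is the solution of $p=pC_p+qt'$ with integer $t'$ and $|C_p|\le q/2$ [5]. Equation (9) instead gives $C_p=pj$, which differs from 1 whenever $p\ge2$. Gap $p$ must then close somewhere on every path of depths from the sliding lattice to the deep regime. For $\alpha=2/3$, the pumped charge changes from $+1$ to $-2$. Together with Eq. (8), this yields a classification: *a commensurate superlattice with one atom per long period is gapped at all phases and all depths $V_s\ge0$, $V_l>0$ if and only if $d_l/d_s$ is an integer.*

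In conclusion, we have determined the full topological phase diagram of the 1:2 superlattice pump and identified the commensurate ratios for which pumping at one atom per long period is independent of the depths. The new boundaries in Eq. (6) and the reversal at $\alpha=2/3$ could be tested by in-situ imaging as in Ref. [2]. Our results are theoretical and concern adiabatic motion without a trap. They do not cover finite interactions or incommensurate ratios. For $p\ge2$, Eq. (9) confirms the lowest-band value $\nu_1=j$ of Ref. [7] in deep lattices, but intermediate depths remain open.

## Methods

**Band edges.** We use standard Floquet theory for $H=-\partial_x^2+V$ with real, $L$-periodic $V$ [9,15]. Bands can touch only at $k=0$ or $k=\pi/L$. The edges $E_n^-\le E_n^+$ of gap $n$ are the $n$-th and $(n+1)$-th eigenvalues of the periodic problem for even $n$, and of the antiperiodic problem for odd $n$. Their real eigenfunctions, called edge states below, have $n$ simple nodes per period. The gap is closed exactly when all solutions at $E_n^\pm$ are periodic or antiperiodic, respectively. The bottom of the first band is a nodeless periodic state.

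**Hard-core bosons.** The Bose–Fermi mapping identifies the spectrum, density and current of impenetrable bosons with those of free fermions, also in time-dependent potentials [16]. On a ring it shifts the boundary twist by $\pi$ for even particle number. With $n$ atoms per cell, the many-body gap is hence at least $E_n^+-E_n^-$ for every size and twist. The twist-averaged adiabatic charge is $C_n$ [1,17].

## Supplementary Material

### S.I. Chern numbers from the motion of nodes

Thouless showed that the pumped charge counts the nodes of an in-gap solution that cross a fixed point [1,18]. We derive the band-edge version used below, including its sign.

Write an edge state of gap $n$ as $f=\rho\sin\theta$, $f'=\rho\cos\theta$ with $\rho>0$. Then

$$\theta'=\cos^2\theta+(E-V)\sin^2\theta,\qquad\theta(x+L)=\theta(x)+n\pi. \tag{S.1}$$

If the gap stays open during the cycle, $f$ can be chosen continuous in $t$, and it returns to $\pm f$. Define the integer $c_n$ by

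$$\theta(x,t_{\rm final})-\theta(x,t_{\rm initial})=-\pi c_n. \tag{S.2}$$

This is the net number of nodes passing $x$ to the right. By continuity, it is independent of $x$ and invariant under deformations of the cycle that keep gap $n$ open.

Both edges give the same $c_n$. Suppose their angles agreed modulo $\pi$ at some point. Since $E_n^+>E_n^-$, Sturm comparison would make $\theta_+$ advance strictly more than $\theta_-$ over the following period, contradicting Eq. (S.1). Thus

$$\theta_+-\theta_-\notin\pi\mathbb Z\quad\text{everywhere}, \tag{S.3}$$

and the two angles change by the same multiple of $\pi$ in a cycle. For the nodeless state, $c_0=0$.

Now let band $n$ be isolated. With $A_\mu=i\langle u_n|\partial_\mu u_n\rangle$, we have $\Omega_n=\partial_tA_k-\partial_kA_t$. Time reversal makes $\Omega_n$ even in $k$. In a gauge that is smooth and periodic in $t$ on $0\le k\le\pi/L$, it follows that

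$$\pi\nu_n=\oint A_t\big|_{k=0}\,dt-\oint A_t\big|_{k=\pi/L}\,dt. \tag{S.4}$$

Inside this half zone, the current $\mathrm{Im}(\bar\psi\psi')$ of the Bloch state has the sign $\epsilon=(-1)^{n-1}$ of the group velocity, and at the ends it vanishes. Therefore

$$|\psi'+i\epsilon\psi|^2=|\psi'|^2+|\psi|^2+2\epsilon\,\mathrm{Im}(\bar\psi\psi')>0,$$

and the condition $\psi'(0)+i\epsilon\psi(0)>0$ defines such a gauge.

At the ends of the half zone, $\psi=e^{-i\epsilon\theta(0,t)}f$ with $f$ real and normalized, so $A_t=\epsilon\,\partial_t\theta(0,t)$. The top of the band lies at $k=\pi/L$ for odd $n$ and at $k=0$ for even $n$. Equations (S.2) and (S.4) give $\nu_n=c_n-c_{n-1}$ in both cases. Hence $C_n=c_n$.

### S.II. Band touchings for the period ratio 1:2

We measure lengths in $d_l/\pi$ and energies in $E_{r,l}=E_{r,s}/4$, and set $y=x-\pi/4$ and $a=\sqrt{V_s}/2>0$. Up to a constant, Eq. (1) becomes

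$$V=-2a^2\cos4y-2a\left(\bar w\,e^{2iy}+w\,e^{-2iy}\right). \tag{S.5}$$

We extend the classical Ince–Magnus–Winkler argument [9,12] from real to complex $w$. The substitution $f=e^{a\cos2y}u$ removes the second harmonic:

$$-u''+4a\sin2y\;u'+2a\left[(1-\bar w)e^{2iy}+(1-w)e^{-2iy}-a\right]u=Eu.$$

For an edge state of gap $n$, we have $u=\sum_lu_le^{ily}$ with $l\equiv n\pmod 2$. The coefficients decay exponentially because $u$ is entire, and they obey

$$2a(l-1-\bar w)\,u_{l-2}+(l^2-2a^2-E)\,u_l-2a(l+1+w)\,u_{l+2}=0. \tag{S.6}$$

Suppose that gap $n$ is closed, so that there are two independent solutions $u$ and $v$. Multiply the equation for $u$ by $v_l$ and subtract the same expression with $u$ and $v$ exchanged. For $D_l=u_lv_{l+2}-u_{l+2}v_l$, this gives

$$(l-1-\bar w)\,D_{l-2}+(l+1+w)\,D_l=0. \tag{S.7}$$

If $w$ is not an integer of the parity of $n+1$, none of the coefficients in Eq. (S.7) vanishes. Then either $D\equiv0$, or $|D_l/D_{l-2}|\to1$ as $l\to\infty$. Exponential decay excludes the second case. In the first, a nontrivial combination of $u$ and $v$ has two consecutive vanishing coefficients and is zero by Eq. (S.6). This contradicts independence, so the gap is open.

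It remains to treat $w=\pm m$ with $m\ge0$ an integer and $m\equiv n+1\pmod2$. The two signs are related by $y\to y+\pi/2$. Here we use the theorem of Magnus–Winkler and Djakov–Mityagin [9,10] (Theorem 1 of Ref. [12]):

> For $-\partial_y^2-4am\cos2y-2a^2\cos4y$ with real $a\ne0$ and integer $m\ge0$, a gap with $n\equiv m+1\pmod 2$ is open if $n\le m-1$ and closed if $n\ge m+1$.

Gap $n$ is therefore closed exactly for $w\in\{-(n-1),-(n-3),\dots,n-1\}$. These are the roots of $P_n$.

### S.III. Pumped charge for an arbitrary cycle

By Sec. S.II, we can scale $a(t)$ to arbitrarily small values at fixed $w(t)$ without closing gap $n$. This leaves $C_n$ unchanged.

For small $a$, an edge state has energy $E=n^2+O(a)$ and the form

$$f=z\,e^{iny}+\bar z\,e^{-iny}+O(a),\qquad|z|=1,$$

where the error estimate also holds for $f'$. Eliminating all other plane waves by the convergent Brillouin–Wigner series gives a Hermitian $2\times2$ problem,

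$$(E-h)\,z=B\,\bar z, \tag{S.8}$$

with real $h$. The element $B$ is a sum over paths in momentum from $-n$ to $n$. By Eq. (S.5), steps of size 2 carry a factor $a$ and steps of size 4 a factor $a^2$. The lowest order is $a^n$. It comes from the paths that only move upward, with amplitudes $-2a\bar w$ and $-a^2$ per step. Thus

$$B=a^n\left[b_n(\bar w)+O(a)\right],$$

uniformly for bounded $w$, where $b_n$ is a polynomial of degree $n$. Its leading coefficient is $(-2)^n/\prod_l(n^2-l^2)\ne0$, the product running over $|l|<n$ with $l\equiv n\pmod 2$.

At a root of $P_n$, the gap is closed for all $a$. The $2\times2$ problem then has a two-dimensional kernel, which forces $B=0$. Hence $b_n$ vanishes at all $n$ roots and is a nonzero multiple of $P_n$. For real $w$, this factorization is known from Ref. [11].

On the cycle, $P_n(w)$ is bounded away from zero. For small $a$, the winding number of $B$ is thus that of $P_n(\bar w)$, which is minus that of $P_n(w)$. By Eq. (S.8), $z^2$ is a nonzero real multiple of $B$, so $\arg z$ changes by $-\pi$ times the winding number of $P_n(w)$. Since $f\approx2\cos(ny+\arg z)$, the angle $\theta$ changes by the same amount. Equation (S.2) now gives Eq. (4).

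For the standard cycle, let $M=\lceil\sigma\rceil$. Counting the roots with $|w|<\sigma$ gives $C_n=n$ for $n\le M$. For $n>M$, it gives $C_n=M$ if $n-M$ is even and $C_n=M-1$ if it is odd. Taking differences yields Eq. (5).

### S.IV. Lowest gap for integer period ratios

Fix $t$ in Eq. (7), absorb $\lambda$ and $X$ into $U$, and set $\delta=d_l/q$. The short lattice cancels in the difference

$$g(x)=V(x+\delta)-V(x)=U(x+\delta)-U(x).$$

This function has exactly two zeros per period. To see this, note that the sets $\{U<c\}$ are nested arcs on the circle of length $d_l$, whose length increases continuously and strictly with $c$. A zero of $g$ is either the left end of the arc of length $\delta$ or the right end of the arc of length $d_l-\delta$. Call these points $x_1$ and $x_2$. Since $g$ has zero mean, it changes sign at both.

Let $f_\pm$ be real orthonormal edge states of the first gap, let $F$ be their real span, and put $\gamma=E_1^+-E_1^-$. The Wronskian of $f_\pm$ never vanishes. For $\gamma=0$ it is a nonzero constant, and for $\gamma>0$ this is Eq. (S.3). The vector $(f_-(x),f_+(x))$ therefore rotates strictly monotonically. Because $f_-$ has one node per period, it turns by exactly $\pi$ per period. Consequently, for any prescribed point there is a normalized function in $F$ that changes sign at this point and its translates by $d_l\mathbb Z$, and has no other zeros.

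Choose $u\in F$ with its node at $x_1$. Choose $v\in F$ such that $\tilde v(x)=v(x+\delta)$ has its node at $x_2$. The product $u\tilde v$ changes sign exactly where $g$ does, so $g\,u\tilde v$ has a fixed sign.

With $\bar E=(E_1^++E_1^-)/2$, self-adjointness on antiperiodic functions gives

$$\int_0^{d_l}g\,u\,\tilde v\,dx=\big\langle u,(H+g-\bar E)\tilde v\big\rangle-\big\langle(H-\bar E)u,\tilde v\big\rangle .$$

The operator $H+g$ is the translate of $H$ by $\delta$, and $\|(H-\bar E)f\|=\gamma/2$ for every normalized $f\in F$. Each term on the right is thus at most $\gamma/2$ in modulus, and

$$\gamma\;\ge\;\int_0^{d_l}\big|U(x+\delta)-U(x)\big|\,|u(x)|\,|v(x+\delta)|\,dx\;>\;0. \tag{S.9}$$

As this holds for every $W$ and every $\lambda>0$, we can deform the cycle to $W=0$, $\lambda=1$ without closing the gap. The potential then slides rigidly by $Nd_l$ and carries one node per period with it. Section S.I gives $\nu_1=N$.

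### S.V. Deep lattices with a rational period ratio

We now measure lengths in $d_s/\pi$ and energies in $E_{r,s}$. After shifting the origins of $x$ and $\varphi$,

$$V=\Lambda^2\sin^2x+\Lambda^{3/2}\sin^2(px/q-\varphi/2),\qquad L=q\pi,$$

with $\Lambda=\sqrt{V_s}$. Since $pj\equiv1\pmod q$, the potential is invariant under

$$(x,\varphi)\to(x+j\pi,\ \varphi+2\pi/q). \tag{S.10}$$

We take $j>0$. For $j<0$, the argument is the same with the direction of $x$ reversed.

Let $\Gamma$ be the path in the $(x,\varphi)$ plane made of two legs. On the first, $x=-\pi/4$ and $0\le\varphi\le2\pi/q$. On the second, $\varphi=2\pi/q$ and $-\pi/4\le x\le j\pi-\pi/4$. We claim that for large $\Lambda$ no edge state of gap $n$ vanishes on $\Gamma$.

Suppose that an edge state $f$ with energy $E$ vanishes at $(x_0,\varphi)\in\Gamma$. Then

$$f(x_0)=f(x_0+L)=0,\qquad|f'(x_0)|=|f'(x_0+L)|\ne0. \tag{S.11}$$

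Put $x_*=j\pi+\pi/4$ and $Q=V-E$, so that $f''=Qf$.

At the site $x=l\pi$, the long lattice has the value $\Lambda^{3/2}\sin^2[\pi(lp-\tau)/q]$, where $\tau=q\varphi/2\pi\in[0,1]$. At one of the sites $l=0$ and $l=j$, this value is at most $\Lambda^{3/2}\sin^2(\pi/2q)$. Using as trial functions the first $n+1$ Dirichlet modes of an interval of length $\Lambda^{-1/2}$ around that site, the min-max principle gives

$$0\le E\le\Lambda^{3/2}\sin^2(\pi/2q)+O(\Lambda).$$

In particular, $Q=\Lambda^2\sin^2x+O(\Lambda^{3/2})$ uniformly in $x$.

The sites in $[x_*,x_0+L]$ have $lp\not\equiv0,1\pmod q$ on the first leg. On the second leg they have $lp\not\equiv1\pmod q$, with $\tau=1$. In both cases the long lattice is at least $\Lambda^{3/2}\sin^2(\pi/q)$ there. Hence $Q>0$ in small fixed neighborhoods of these sites. Outside these neighborhoods the short lattice dominates, so $Q>0$ on all of $[x_*,x_0+L]$.

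Let $S=\int_{x_0}^{x_*}|\sin x|\,dx$. Since $2j\le q-1$,

$$S\le2j+2-\sqrt2<q,\qquad\int_{x_*}^{x_0+L}|\sin x|\,dx=2q-S. \tag{S.12}$$

We bound $|f'(x_*)|$ from both sides, dividing each interval into short pieces whose number does not depend on $\Lambda$.

On a piece of $[x_0,x_*]$ of length $\ell$, take $\kappa=\Lambda(\max|\sin x|+\eta)$ with a small fixed $\eta>0$. For large $\Lambda$, we have $|Q|\le\kappa^2$, so $|f'|+\kappa|f|$ grows by at most $e^{\kappa\ell}$ across the piece. Changing $\kappa$ between pieces costs a factor independent of $\Lambda$. Letting first $\Lambda\to\infty$ and then $\eta$ and the mesh size tend to zero, we obtain

$$|f'(x_*)|\le|f'(x_0)|\,e^{\Lambda[S+o(1)]}. \tag{S.13}$$

On $[x_*,x_0+L]$, we integrate leftward from the node. Because $Q>0$, both $|f|$ and $|f'|$ increase. On a piece with $\kappa^2=\min Q$, comparison with $f''=\kappa^2f$ shows that $|f'|$ grows by at least $\cosh\kappa\ell\ge e^{\kappa\ell}/2$. The same limits give

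$$|f'(x_*)|\ge|f'(x_0+L)|\,e^{\Lambda[2q-S-o(1)]}. \tag{S.14}$$

Both estimates are uniform on $\Gamma$. For large $\Lambda$, they contradict Eqs. (S.11) and (S.12), which proves the claim.

By the symmetry (S.10), edge states also have no nodes on $q$ successive translates of $\Gamma$. These join into a path from $(-\pi/4,0)$ to $(-\pi/4+jL,2\pi)$ that meets every value of $\varphi$. A closed gap would allow an edge state with a node at any prescribed $x$, so gap $n$ is open throughout the cycle.

Along this path, $\theta$ never meets a multiple of $\pi$ and therefore changes by less than $\pi$ in modulus. By Eqs. (S.1) and (S.2), its change equals $\pi(nj-C_n)$. Hence $C_n=nj$, which is Eq. (9).
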